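\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathfrak p}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\pa}{\partial}
\newcommand{\pb}{\overline{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title{Existence and Uniqueness of BPS Solitons\\ in the Higgs Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The moduli matrix description of non-Abelian domain walls, wall webs, confined monopoles, and instantons in the Higgs phase rests on the conjecture that a matrix-valued elliptic equation, the master equation, has exactly one solution for each moduli matrix. We prove this conjecture in every dimension, for every compact connected gauge group and every representation whose vacuum manifold is compact with finite stabilizers. A solution approaching the vacuum in the mean exists if and only if the Nevanlinna characteristic of the moduli matrix is finite and grows subquadratically, and it is then unique.
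\end{abstract}

\section{Introduction}

In the Higgs phase of a supersymmetric gauge theory the elementary solitons are vortices and domain walls. They combine into composite Bogomol'nyi--Prasad--Sommerfield (BPS) states: walls meet to form webs \cite{Webs}, vortex strings end on walls \cite{INOS2}, monopoles are confined on strings \cite{Tong}, and instantons are trapped in vortex sheets \cite{Inst}. Isozumi, Nitta, Ohashi, and Sakai \cite{INOS1,INOS2} observed that, for a $U(N)$ theory with $N_F$ flavors, all but one of the BPS equations can be solved in terms of a holomorphic $N\times N_F$ matrix $H_0$, the moduli matrix. The remaining equation, for a positive definite matrix $\Omega$, is called the master equation. For domain walls it reads
\begin{equation}\label{wall}
\pa_y(\Omega^{-1}\pa_y\Omega)=e^2\big(c-\Omega^{-1}H_0\exp(2My)H_0^*\big),
\end{equation}
where $e$ is the gauge coupling, $c>0$ is the Fayet--Iliopoulos parameter, and $M$ is the mass matrix. They conjectured that each $H_0$ determines exactly one solution approaching the vacuum. This would identify the space of all walls, and that of all webs, with a complex Grassmannian. The conjecture is a standing assumption of the moduli matrix approach \cite{Review}.

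Sakai and Yang \cite{SY} proved it for Abelian walls and for those non-Abelian walls for which (\ref{wall}) decouples into scalar equations. They left the general case open. Over compact K\"ahler manifolds the analogous statement is the Hitchin--Kobayashi correspondence of Bradlow \cite{Bradlow} and Mundet i Riera \cite{Mundet}. Finite-energy vortices over $\C$ were classified by Taubes \cite{T1} in the Abelian case and by Venugopalan and Woodward \cite{VW} for general groups. Venugopalan \cite{Ven} treated finite-energy vortices on surfaces with cylindrical ends, a setting to which parallel walls with commensurable masses may be lifted. Over $\C^2$, Abelian solutions of quadratic energy growth were studied by Taubes \cite{T2}, and recently by Badran \cite{Badran}, who constructs one for each holomorphic curve of quadratic area growth. These results do not reach the non-Abelian composite solitons, for which no general existence or uniqueness theorem appears to be known.

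There are two difficulties. A composite soliton has infinite energy and its constituents extend to infinity, so that no approximate solution with a small or integrable error is readily available. Moreover, the unknown is a matrix, and a general gauge group offers no order relation on which to base a comparison argument.

Our purpose is to overcome both. We use barriers and exhaustion, which Sibner, Sibner, and Yang \cite{SSY} used to construct hyperbolic calorons. They trap the solution of a scalar vortex equation between a singular barrier, for which the Higgs field has its vacuum amplitude, and a regular barrier, obtained by spreading out the source and exhausting the domain. They prescribe no limit at the far end, and they recover the flux from averages. We apply our barriers to a single scalar function $W$ of the unknown matrix, the Kempf--Ness function \cite{KN}. In the Abelian case the excess of $W$ over the singular barrier is $\exp(u)-1-u$, where $u=\ln|\phi|^2$, which is the potential in the functional of \cite{SSY}. In general the Laplacian of $W$ is twice the energy density. It is therefore bounded away from zero wherever the excess is large, and this is enough for a maximum principle.

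Section 2 introduces the equations and states the results. Section 3 derives the scalar inequalities which govern the problem. In Section 4 we construct the solution, and in Section 5 we prove its uniqueness. Section 6 describes its behavior at infinity, and Section 7 computes its energy.

\section{BPS solitons and moduli matrices}

Let $G\subset U(N)$ be a compact connected Lie group with Lie algebra $\mathfrak g$ and complexification $G^\C$. Fix an invariant inner product $\la\cdot,\cdot\ra$ on $\p=i\mathfrak g$, which encodes the gauge couplings, and extend it complex bilinearly to $\mathfrak g^\C$. Let $V$ be a finite-dimensional unitary representation of $G$, with Hermitian product $(\cdot,\cdot)$, and let $\tau\in\p$ be central. The moment map $\mu:V\to\p$ is defined by
\[
\la\mu(v),\xi\ra=(\xi v,v)-\la\tau,\xi\ra,\qquad\xi\in\p .
\]
As in \cite{VW}, we assume that $\mu$ is proper and that the gauge symmetry is broken to a finite group in the vacuum:
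\begin{itemize}
\item[(A1)] $\mu(v)\ne-\tau$ for $v\ne0$. By homogeneity, $|v|^2\le C(1+|\mu(v)|)$.
\item[(A2)] If $\mu(v)=0$ and $0\ne\xi\in\p$, then $\xi v\ne0$.
\end{itemize}

We work over $\R^n=\C^\ell\times\R^q$, where $n=2\ell+q\ge1$, with coordinates $x=(z,y)$ and $z_j=x_{2j-1}+ix_{2j}$. The masses $M_1,\dots,M_q$ are commuting self-adjoint operators on $V$ which commute with $G$. The fields, always assumed smooth, are a $G$-connection $D$, adjoint scalars $\Sigma_1,\dots,\Sigma_q$ with values in $\p$, and a Higgs field $\phi$ with values in $V$. For $j\le\ell$ and $a\le q$, set
\[
\D_j=D_{2j-1}+iD_{2j},\quad\D_j'=D_{2j-1}-iD_{2j},\quad
\D_{\ell+a}=D_{y_a}+\Sigma_a,\quad\D'_{\ell+a}=D_{y_a}-\Sigma_a .
\]
We write $\pb_\alpha$ and $\pa_\alpha$ for the operators $\D_\alpha$ and $\D'_\alpha$ of the zero fields, so that $\sum_\alpha\pb_\alpha\pa_\alpha=\Delta$. The BPS equations are
\begin{gather}
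[\D_\alpha,\D_\beta]=0,\qquad\D_j\phi=0,\qquad\D_{\ell+a}\phi=M_a\phi,\label{b1}\\
\Lambda:=\sum_\alpha[\D_\alpha,\D'_\alpha]=\mu(\phi).\label{b2}
\end{gather}
The cases $(\ell,q)=(1,0)$, $(0,1)$, $(0,2)$, $(1,1)$, $(2,0)$ describe vortices, walls, webs, monopole--vortex--wall systems, and instanton--vortex systems, respectively \cite{Review}. We define
\[
\E=|D\phi|^2+\sum_a|(\Sigma_a-M_a)\phi|^2+\tfrac14|\Lambda|^2+\tfrac14|\mu(\phi)|^2 .
\]
This is the energy density of vortices and of walls. For composite solitons it omits the density of junction, monopole, or instanton charge.

Since walls and strings reach infinity, we cannot require that $\mu(\phi)\to0$ in all directions. We ask only that the vacuum be approached in the mean:
\begin{equation}\label{BC}
\lim_{R\to\infty}\frac1{R^n}\int_{B_R}|\mu(\phi)|\,dx=0 .
\end{equation}
This condition is invariant under translations.

Following \cite{Review}, we first solve (\ref{b1}). Integrating the commuting operators $\D_{\ell+a}$ along $\R^q$ conjugates them to $\pa_{y_a}$. The $\D_j$ then become independent of $y$. They define a holomorphic $G^\C$-bundle over $\C^\ell$ \cite{KM}, and every such bundle is trivial \cite{Grauert}. Hence there are a smooth map $g:\R^n\to G^\C$ and an entire map $f:\C^\ell\to V$, the moduli matrix, such that
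\begin{equation}\label{rep}
\D_\alpha=g\circ\pb_\alpha\circ g^{-1},\quad\D'_\alpha=(g^*)^{-1}\circ\pa_\alpha\circ g^*,\quad\phi=gF,\quad F=\exp(M\cdot y)f(z).
\end{equation}
When $\ell=0$, $f$ is a constant vector. Conversely, (\ref{rep}) solves (\ref{b1}) for any $g$ and $f$. Gauge transformations multiply $g$ on the left by $G$-valued maps, so $g$ is determined up to gauge by $h=g^*g$, which takes values in $X=\exp\p$. We have $\Lambda=gK(h)g^{-1}$, and (\ref{b2}) becomes the master equation
\begin{equation}\label{ME}
K(h):=\sum_\alpha\pb_\alpha(h^{-1}\pa_\alpha h)=g^{-1}\mu(gF)g .
\end{equation}
Its right-hand side depends only on $h$ and $F$. Two pairs $(f,h)$ and $(\tilde f,\tilde h)$ give gauge-equivalent fields exactly when
\begin{equation}\label{V}
\tilde f=\gamma f,\qquad\tilde h=(\gamma^*)^{-1}h\gamma^{-1},\qquad\gamma:\C^\ell\to G^\C\ \mbox{entire}.
\end{equation}

The Kempf--Ness function and its infimum are
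\[
\Psi(v,h)=(hv,v)-\la\tau,\ln h\ra,\qquad\psi(v)=\inf_{h\in X}\Psi(v,h).
\]
We call $v$ stable if $\psi(v)>-\infty$. Put
\[
W(x)=\Psi(F(x),h(x)),\qquad\psi_f(x)=\psi(F(x)).
\]
We shall see that $\psi_f$ is subharmonic unless it is identically $-\infty$. (For $n=1$, subharmonic means convex.) Let $\overline u(R)$ denote the mean of a function $u$ over the sphere $|x|=R$. The function $T(R)=\overline{\psi_f}(R)$ is the Nevanlinna characteristic of the moduli matrix. We say that $f$ is \emph{admissible} if
\[
\psi_f\not\equiv-\infty\qquad\mbox{and}\qquad T(R)=o(R^2)\quad\mbox{as }R\to\infty .
\]

\begin{theorem}\label{main}
Assume (A1) and (A2), and let $f:\C^\ell\to V$ be entire.

(i) The master equation (\ref{ME}) has a solution satisfying (\ref{BC}) if and only if $f$ is admissible, and this solution is unique. Thus the gauge classes of solutions of (\ref{b1})--(\ref{BC}) correspond bijectively to the admissible moduli matrices modulo $f\sim\gamma f$.

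(ii) If $F$ is stable at one point and $\ln^+|f(z)|=o(|z|^2)$, then $f$ is admissible.

(iii) For each $\lambda>1$ and all large $R$, the solution satisfies
\begin{equation}\label{FMT}
T(R)\le W(0)+\int_0^R\frac2{|\pa B_r|}\int_{B_r}\E\,dx\,dr\le T(\lambda R)+2 .
\end{equation}
\end{theorem}

Some boundary condition is needed for uniqueness. The simplest master equation, $u''=\exp(u)-1$, has a global solution with $u'(0)=0$ for every $u(0)\le0$.

In the model of \cite{INOS1,Review}, $G=U(N)$, $V$ is the space of $N\times N_F$ matrices with $N_F\ge N$, and $\la\tau,\xi\ra=c\tr\xi$. The operator $M\cdot y$ multiplies column $A$ by $m_A\cdot y$, where $m_A\in\R^q$. We allow different couplings for $U(1)$ and $SU(N)$. The zeros of $\mu$ are given by $vv^*=c$, so (A1) and (A2) hold. If $\la\xi,\xi\ra=e^{-2}\tr\xi^2$ and $(\ell,q)=(0,1)$, then (\ref{wall}) is the adjoint of (\ref{ME}), with $f=H_0$ and $h=\Omega^{-1}$.

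A matrix $v$ is stable exactly when it has rank $N$, and then $\Psi(v,\cdot)$ is minimized at $c(vv^*)^{-1}$. For a set $I$ of $N$ columns, let $P_I$ be the corresponding minor of $H_0$, let $m_I=\sum_{A\in I}m_A$, and let $\Pi_I$ be the coordinate projection of $\C^{N_F}$. The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\psi_f=c\ln\sum_Iw_I^2+Nc(1-\ln c),\qquad w_I=|P_I(z)|\exp(m_I\cdot y).
\end{equation}

\begin{theorem}\label{UN}
In the $U(N)$ model, let $H_0(z)$ be a polynomial matrix which has rank $N$ at some point.

(i) The master equation has a unique solution satisfying (\ref{BC}). For $\ell=0$, the set of gauge classes of solutions is the Grassmannian of $N$-planes in $\C^{N_F}$.

(ii) There are $C,\kappa,R_0>0$, depending on $H_0$ and the model, with the following property. Let $R\ge R_0$ and $0\le\vep\le1$. If $w_I>0$ and $w_J\le\vep w_I$ on $B_R(x_0)$ for all $J\ne I$, then
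\[
|\phi^*\phi(x_0)-c\,\Pi_I|\le C\big(\vep+\exp(-\kappa R)\big).
\]

(iii) Let $\mathcal P$ be the convex hull of the $m_I$ with $P_I\not\equiv0$. For walls, $\int\E=c\,{\rm length}(\mathcal P)$. For webs, $R^{-1}\int_{B_R}\E\to c\,{\rm perimeter}(\mathcal P)$, where the perimeter of a segment is twice its length. For vortices, $\int\E=2\pi c\max_I\deg P_I$.
\end{theorem}

The proofs use standard elliptic estimates \cite{GT} and the basic theory of subharmonic functions \cite{HK}.

\section{Elliptic governing inequalities}

Give $X$ the metric $\la h^{-1}dh,h^{-1}dh\ra$. It is a complete, simply connected symmetric space of nonpositive curvature. The unit speed geodesics from $h=g^*g$ are $h_t=g^*\exp(t\omega)g$, where $\omega\in\p$ and $|\omega|=1$. Since $\tau$ is central, $d\la\tau,\ln h\ra=\la\tau,h^{-1}dh\ra$. This form is invariant under $h\mapsto g^*hg$, so
\begin{equation}\label{char}
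\la\tau,\ln(g^*kg)\ra=\la\tau,\ln k\ra+\la\tau,\ln(g^*g)\ra,\qquad k\in X .
\end{equation}
Consequently
\begin{equation}\label{conv}
\frac d{dt}\Psi(v,h_t)=\la\mu(\exp(t\omega/2)gv),\omega\ra,\qquad
\frac{d^2}{dt^2}\Psi(v,h_t)=|\omega\exp(t\omega/2)gv|^2 .
\end{equation}
In particular $\Psi(v,\cdot)$ is convex. We need a quantitative form of the Kempf--Ness theorem.

\begin{lemma}\label{KN}
There are $c_0>0$ and $0<\delta\le1$ such that the following hold.

(a) If $|\mu(v)|\le\delta$, $|\omega|=1$, and $0\le t\le1$, then $|\omega\exp(t\omega/2)v|^2\ge c_0$.

(b) The stable vectors form an open set. On it, $\Psi(v,\cdot)$ has a unique minimizer $h_v$, which is smooth in $v$, and
\begin{equation}\label{coer}
\dist(h,h_v)\le1+c_0^{-1}\big(\Psi(v,h)-\psi(v)\big),\qquad h\in X .
\end{equation}

(c) If $h=g^*g$ and $|\mu(gv)|\le\delta$, then $v$ is stable, $\dist(h,h_v)\le1$, and $\Psi(v,h)\le\psi(v)+1$.

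(d) $\psi(v)\le C\ln(2+|v|)$ for all $v$.
\end{lemma}

\begin{proof}
By (A1), the sets $\{|\mu|\le\delta\}$ are compact and decrease to $\mu^{-1}(0)$ as $\delta\to0$. On $\mu^{-1}(0)$ the quantity in (a) is positive by (A2). This proves (a), and we may arrange that $\delta\le c_0/4$.

Suppose that $|\mu(gv)|\le\delta$. By (\ref{conv}) and (a),
\[
\Psi(v,h_t)-\Psi(v,h)\ge-\delta t+\tfrac12c_0t^2,\qquad0\le t\le1 .
\]
The right-hand side is positive at $t=1$. By convexity, $\Psi(v,\cdot)$ attains its infimum within distance $1$ of $h$, and the infimum is at least $\Psi(v,h)-\delta$. This gives (c), once the minimizer is known to be unique.

Let $v$ be stable. The function $\Psi(v,\cdot)+\delta\dist(1,\cdot)$ attains its minimum at some $g^*g$, and there $|\mu(gv)|\le\delta$ by (\ref{conv}). Hence $\Psi(v,\cdot)$ has a minimizer. At a minimizer the moment map vanishes. Along geodesics issuing from it, (a) therefore gives $\Psi-\psi\ge c_0t^2/2$ for $t\le1$, and $\Psi-\psi\ge c_0(t-\frac12)$ for $t\ge1$. This proves uniqueness, nondegeneracy, and (\ref{coer}). Openness and smoothness follow from the implicit function theorem, since a critical point of a convex function is a minimizer.

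By (A1) and compactness of the unit sphere, there is $\theta<1$ such that every $v$ admits $\xi\in\p$ with $|\xi|\le1$ and $|\exp(\xi)v|\le\theta|v|$. Applying this $k\le C\ln(2+|v|)$ times, we find $g$ with $|gv|\le1$. By (\ref{char}), $|\la\tau,\ln g^*g\ra|\le2k|\tau|$, which proves (d).
\end{proof}

The next identity is the Bogomol'nyi decomposition in local form. For $U(N)$ it is familiar from the moduli matrix literature \cite{Review}.

\begin{lemma}\label{Bog}
For any smooth $h=g^*g$, the fields (\ref{rep}) satisfy
\begin{equation}\label{DW0}
\Delta W=2|D\phi|^2+2\sum_a|(\Sigma_a-M_a)\phi|^2+\la\mu(\phi),\Lambda\ra .
\end{equation}
In particular, $\psi_f$ is subharmonic or identically $-\infty$, and every solution of (\ref{ME}) satisfies
\begin{equation}\label{DW}
\Delta W=2\E\ge|\mu(\phi)|^2;\qquad\Delta W>\delta^2\quad\mbox{wherever}\quad W>\psi_f+1 .
\end{equation}
\end{lemma}

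\begin{proof}
Put $S_j=0$ for $j\le\ell$ and $S_{\ell+a}=M_a$, so that $(\D_\alpha-S_\alpha)\phi=0$. Let $\phi_\alpha=(\D'_\alpha+S_\alpha)\phi$. Then $\pa_\alpha|\phi|^2=(\phi_\alpha,\phi)$ and
\[
\pb_\alpha(\phi_\alpha,\phi)=((\D_\alpha-S_\alpha)\phi_\alpha,\phi)+|\phi_\alpha|^2=([\D_\alpha,\D'_\alpha]\phi,\phi)+|\phi_\alpha|^2 .
\]
By (\ref{b1}), $\phi_j=2D_{2j-1}\phi=-2iD_{2j}\phi$ and $\phi_{\ell+a}=2D_{y_a}\phi=2(M_a-\Sigma_a)\phi$. Also $\Delta\la\tau,\ln h\ra=\la\tau,K(h)\ra=\la\tau,\Lambda\ra$. These formulas give (\ref{DW0}). Then (\ref{DW}) follows from (\ref{b2}) and Lemma \ref{KN}(c).

On the open set where $F$ is stable, take $h(x)=h_{F(x)}$. Then $W=\psi_f$ and $\mu(\phi)=0$, so $\Delta\psi_f\ge0$. At all other points $\psi_f=-\infty$, and the submean inequality is trivial. Finally, $\psi_f$ is upper semicontinuous, being an infimum of continuous functions.
\end{proof}

It follows that $T$ is nondecreasing. Since $\ln^+|F|\le\ln^+|f|+C|y|$, Lemma \ref{KN}(d) now proves Theorem \ref{main}(ii).

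We also need a version of the distance inequality of Donaldson and Simpson \cite{Don,Simpson}. It holds for any smooth $F$ and any central $\tau$.

\begin{lemma}\label{dist}
Let $h_1=g_1^*g_1$ be smooth and put $\Lambda_1=g_1K(h_1)g_1^{-1}$. Let $h=g_1^*\exp(\xi)g_1$ solve (\ref{ME}), and let $\rho=|\xi|=\dist(h_1,h)$. Where $\rho>0$ we have, with $\omega=\xi/\rho$,
\begin{equation}\label{Drho}
\Delta\rho\ge\int_0^\rho|\omega\exp(t\omega/2)g_1F|^2\,dt-|\Lambda_1-\mu(g_1F)| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\D_\alpha,\D'_\alpha$ be the operators of $g_1$, acting on $\mathfrak g^\C$-valued functions by commutators. Put $g=\exp(\xi/2)g_1$ and $\Theta(s)=(1-\exp(-s))/s$. The formula for the derivative of the exponential gives
\begin{equation}\label{change}
\exp(-\xi/2)\,\Lambda\exp(\xi/2)=\Lambda_1+\sum_\alpha\D_\alpha\big(\Theta(\ad\xi)\D'_\alpha\xi\big).
\end{equation}
We have $\D_\alpha\xi=(\D'_\alpha\xi)^*$ and $\la\Theta(\ad\xi)\D'_\alpha\xi,\xi\ra=\la\D'_\alpha\xi,\xi\ra=\frac12\pa_\alpha\rho^2$. Pairing (\ref{change}) with $\xi$ therefore yields
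\[
\la\Lambda-\Lambda_1,\xi\ra=\tfrac12\Delta\rho^2-\sum_\alpha\la\Theta(\ad\xi)\D'_\alpha\xi,(\D'_\alpha\xi)^*\ra .
\]
With respect to the Hermitian product $\la A,B^*\ra$ on $\mathfrak g^\C$, the operator $\Theta(\ad\xi)$ is self-adjoint and positive, and it fixes $\xi$. The last sum is thus at least $\sum_\alpha|\la\D'_\alpha\xi,\omega\ra|^2=|\nabla\rho|^2$. Hence
\[
\Delta\rho\ge\la\Lambda-\Lambda_1,\omega\ra=\la\mu(gF)-\mu(g_1F),\omega\ra+\la\mu(g_1F)-\Lambda_1,\omega\ra ,
\]
and (\ref{conv}) gives (\ref{Drho}).
\end{proof}

We shall often use the following remark. If $\rho\ge0$ is continuous, and is smooth with $\Delta\rho\ge-A$ where it is positive, $A\ge0$ being a constant, then $\rho+A|x|^2/2n$ is subharmonic. Indeed, the submean inequality is obvious at the zeros of $\rho$.

\section{Construction of solution to the master equation}

We first solve the equation on balls, as Donaldson \cite{Don} did for the Hermitian Yang--Mills equation. We then let the balls exhaust the space, as is done in \cite{SSY,VW}. Note that (\ref{ME}) may be written as
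\begin{equation}\label{semi}
\Delta h=\sum_\alpha(\pa_\alpha h)^*h^{-1}\pa_\alpha h+g^*\mu(gF)g .
\end{equation}
If $h$ stays in a compact subset of $X$ and $\nabla h$ is bounded, then $L^p$ and Schauder estimates for (\ref{semi}) bound all derivatives of $h$. This holds in the interior and, for smooth boundary data, up to the boundary.

\begin{lemma}\label{Dir}
For any smooth $k:\overline{B_R}\to X$, the equation (\ref{ME}) has a smooth solution on $\overline{B_R}$ with $h=k$ on $\pa B_R$.
\end{lemma}

\begin{proof}
For $0\le t\le1$, consider the equation $\Lambda=t\mu(\phi)$ with boundary value $k^t=\exp(t\ln k)$. This is (\ref{ME}) with $\sqrt t\,F$ and $t\tau$ in place of $F$ and $\tau$. For $t=0$ it has the solution $h=1$.

Let $g^*g$ be a solution for some $t$, and vary $g$ to $\exp(\xi/2)g$. By (\ref{change}), the linearization of $\Lambda-t\mu(\phi)$ at $\xi=0$ is
\[
\xi\mapsto\sum_{i=1}^nD_i^2\xi-\sum_a[\Sigma_a,[\Sigma_a,\xi]]-tL\xi,\qquad\la L\xi,\xi'\ra={\rm Re}(\xi\phi,\xi'\phi).
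\]
This elliptic operator is self-adjoint and negative definite under Dirichlet conditions. By the implicit function theorem in H\"older spaces, the set of $t$ for which a solution exists is open.

To see that it is closed, we bound $h$ and $\nabla h$ uniformly in $t$. Lemma \ref{dist} with $h_1=k^t$ and the maximum principle give
\[
\dist(k^t,h)\le C(R^2-|x|^2).
\]
So $h$ stays in a compact set, and $\dist(h(x),h(x'))\le C|x-x'|$ whenever $x\in\pa B_R$. For a small vector $b$, apply Lemma \ref{dist} with $h_1=h(\cdot+b)$ on $B_R\cap(B_R-b)$. The last term of (\ref{Drho}) is $t|\mu(g_1F(\cdot+b))-\mu(g_1F)|\le C|b|$. Hence $\rho_b=\dist(h(\cdot+b),h)$ satisfies
\begin{equation}\label{rb}
\Delta\rho_b\ge-C|b|\qquad\mbox{where }\rho_b>0 .
\end{equation}
On the boundary of this domain $\rho_b\le C|b|$. The maximum principle gives $\rho_b\le C|b|$ throughout, so $|\nabla h|\le C$.
\end{proof}

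\begin{lemma}\label{comp}
Let $F_k\to F$ in $C^\infty_{\rm loc}(\R^n)$, and let $h_k$ solve (\ref{ME}) for $F_k$ on $B_k$. If $\dist(1,h_k)$ is bounded in $L^1_{\rm loc}$, then a subsequence converges in $C^\infty_{\rm loc}$ to a solution for $F$.
\end{lemma}

\begin{proof}
By Lemma \ref{dist}, $\Delta\dist(1,h_k)\ge-|\mu(F_k)|$ where the distance is positive. The submean inequality then bounds $h_k$ locally uniformly in $X$. The trace of (\ref{semi}) gives $\Delta\tr h_k\ge C^{-1}|\nabla h_k|^2-C$ on each ball. Integration against a cut-off function bounds $\nabla h_k$ in $L^2_{\rm loc}$. Hence the functions $\rho_b$ associated with $h_k$ have local $L^1$ norms at most $C|b|$. They satisfy (\ref{rb}), so the submean inequality gives $\rho_b\le C|b|$ locally. Thus $\nabla h_k$ is locally uniformly bounded, and so are all higher derivatives.
\end{proof}

The lower barrier for $W$ is $\psi_f$. The next lemma shows that a scalar upper barrier controls the whole matrix $h$.

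\begin{lemma}\label{trap}
Suppose that $\psi_f\not\equiv-\infty$, and that a smooth function $U$ on $\R^n$ satisfies
\begin{equation}\label{upper}
U\ge\psi_f+2,\qquad\Delta U\le\delta^2 .
\end{equation}
Then (\ref{ME}) has a solution on $\R^n$ with $\psi_f\le W\le U$.
\end{lemma}

\begin{proof}
Fix $R$. Since $\psi_f<U$, we can cover $\overline{B_R}$ by finitely many open sets $O_i$ and choose $k_i\in X$ with $\Psi(F,k_i)<U$ on $O_i$. Take a subordinate partition of unity $\theta_i$, and let $k(x)$ minimize $\sum_i\theta_i(x)\dist(\cdot,k_i)^2$. In a complete simply connected manifold of nonpositive curvature this center of mass is unique, depends smoothly on the weights, and lies in every closed convex set containing the points of positive weight \cite{Karcher}. The sublevel sets of $\Psi(F(x),\cdot)$ are convex, so $\Psi(F,k)\le U$ on $\overline{B_R}$.

Let $h_R$ be the solution given by Lemma \ref{Dir}, and let $W_R=\Psi(F,h_R)$. Then $W_R\le U$ on $\pa B_R$. At a positive interior maximum of $W_R-U$ we would have $W_R>\psi_f+1$, and (\ref{DW}) would give $\Delta(W_R-U)>0$. This is impossible, so $W_R\le U$ on $B_R$.

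Applying (\ref{coer}) to $1$ and to $h_R$, we obtain
\begin{equation}\label{L1}
\dist(1,h_R)\le2+c_0^{-1}\big(|F|^2+U-2\psi_f\big).
\end{equation}
The right-hand side does not depend on $R$. It is locally integrable because $\psi_f$ is subharmonic. Lemma \ref{comp} allows us to let $R\to\infty$.
\end{proof}

We obtain $U$ by spreading out the source $\nu=\Delta\psi_f$, which is a positive measure. Fix a smooth radial function $\eta\ge0$ of integral $1$, supported in $B_1$.

\begin{lemma}\label{smear}
Suppose that $\psi_f\not\equiv-\infty$. Let $r>0$ be a smooth radial function on $\R^n$ with $|\nabla r|\le1$ and $\|\nabla^2r\|\le1/r$, and set
\begin{equation}\label{U}
U(x)=2+\int\psi_f\big(x+r(x)x'\big)\eta(x')\,dx' .
\end{equation}
Then $U$ is smooth, and
\[
U\ge\psi_f+2,\qquad\overline U(R)\le T(R+r(R))+2,\qquad|\Delta U(x)|\le C\,\frac{\nu(B_{2r(x)}(x))}{r(x)^n},
\]
where $C$ depends only on $n$ and $\eta$.
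\end{lemma}

\begin{proof}
The first inequality is the submean property. The number $\overline U(R)-2$ is the integral of $\psi_f$ against an $O(n)$-invariant probability measure supported in $|x|\le R+r(R)$. Since $T$ is nondecreasing, the second inequality follows.

Write $U(x)=2+\int\psi_f(x')J(x,x')\,dx'$ with $J=r(x)^{-n}\eta((x'-x)/r(x))$. This shows that $U$ is smooth. The hypotheses on $r$ give $|\Delta_xJ|\le Cr(x)^{-n-2}$.

Fix $x_0$ and put $r_0=r(x_0)$. On $B=B_{2r_0}(x_0)$ we have the Riesz decomposition $\psi_f=u_0-u_1$, where $u_0$ is harmonic and $u_1\ge0$ is the Green potential of $\nu|_B$. The integral of the Green function of $B$ in one variable is at most $(2r_0)^2/2n$, so $\int_Bu_1\le2r_0^2\,\nu(B)$. Radial averaging reproduces harmonic functions, whatever the radius. Hence, for $x$ near $x_0$,
\[
U(x)=2+u_0(x)-\int_Bu_1(x')J(x,x')\,dx' .
\]
Taking the Laplacian at $x_0$ gives the third inequality.
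\end{proof}

For a subharmonic function $u$, Jensen's formula reads
\begin{equation}\label{Jensen}
\overline u(R_2)-\overline u(R_1)=\int_{R_1}^{R_2}\frac{(\Delta u)(B_s)}{|\pa B_s|}\,ds .
\end{equation}
In particular
\begin{equation}\label{mass}
(\Delta u)(B_R)\le CR^{n-2}\big(\overline u(2R)-\overline u(1)\big),\qquad R\ge1 .
\end{equation}

\begin{lemma}\label{equiv}
For a solution of (\ref{ME}) on $\R^n$, the following are equivalent: (a) the condition (\ref{BC}); (b) $\int_{B_R}\E=o(R^n)$; (c) $\overline W(R)=o(R^2)$.
\end{lemma}

\begin{proof}
Since $\Delta W=2\E$, (b) and (c) are equivalent by (\ref{Jensen}) and (\ref{mass}). Since $|\mu(\phi)|^2\le2\E$, (b) implies (a) by the Schwarz inequality.

Assume (a). Choose a cut-off function $0\le\chi_R\le1$ which equals $1$ on $B_R$, is supported in $B_{2R}$, and satisfies $|\Delta\chi_R|\le CR^{-2}$. Integrating $2\E=\Delta|\phi|^2-\la\tau,\mu(\phi)\ra$ against $\chi_R$ and using (A1), we get
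\[
2\int_{B_R}\E\le\frac C{R^2}\int_{B_{2R}}(1+|\mu(\phi)|)+|\tau|\int_{B_{2R}}|\mu(\phi)|=o(R^n).\qedhere
\]
\end{proof}

We can now settle the question of existence.

\begin{theorem}\label{exist}
The equation (\ref{ME}) has a solution satisfying (\ref{BC}) if and only if $f$ is admissible. Given $\lambda>1$, the solution may be chosen so that $T(R)\le\overline W(R)\le T(\lambda R)+2$ for large $R$.
\end{theorem}

\begin{proof}
If such a solution exists, then $|\mu(\phi)|\le\delta$ at some point, and $F$ is stable there by Lemma \ref{KN}(c). For $R\ge1$ we have $T(1)\le T(R)\le\overline W(R)=o(R^2)$. So $f$ is admissible.

Conversely, let $f$ be admissible. By (\ref{mass}), $\nu(B_R)=o(R^n)$. In Lemma \ref{smear} take
\begin{equation}\label{radius}
r(x)=\vep\sqrt{L^2+|x|^2},\qquad\vep=\min\{1,(\lambda-1)/2\}.
\end{equation}
Then
\begin{equation}\label{small}
|\Delta U|\le C\vep^{-n}\sup_{s\ge L}s^{-n}\nu(B_{3s}),
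\end{equation}
which is less than $\delta^2$ for large $L$. Lemma \ref{trap} gives a solution with $\psi_f\le W\le U$. For $R\ge L$ we have $R+r(R)\le\lambda R$, and so $T(R)\le\overline W(R)\le T(\lambda R)+2$. By Lemma \ref{equiv}, (\ref{BC}) holds.
\end{proof}

\section{Uniqueness of solution}

Let $h_1,h_2$ be solutions of (\ref{ME}) and (\ref{BC}) with the same $f$. Denote their Higgs fields by $\phi_i$ and their Kempf--Ness functions by $W_i$. By Lemma \ref{dist}, $\rho=\dist(h_1,h_2)$ is subharmonic. Consider the set
\[
Y=\{x:\ |\mu(\phi_1)|\le\delta,\ |\mu(\phi_2)|\le\delta\}.
\]
By (\ref{BC}), $|B_R\setminus Y|=o(R^n)$. By Lemma \ref{KN}(c), $\rho\le2$ on $Y$.

\begin{lemma}\label{two}
We have $\rho\le2$ on all of $\R^n$.
\end{lemma}

\begin{proof}
By (\ref{coer}), $\rho\le2+c_0^{-1}(W_1+W_2-2\psi_f)$. By Lemma \ref{equiv} and the monotonicity of spherical means, the mean of $\rho$ over $B_R$ is $O(R^2)$. The submean inequality then shows that
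\[
Q(R):=\sup_{B_R}(\rho-2)^+=O(R^2).
\]
The function $(\rho-2)^+$ is subharmonic and vanishes on $Y$. Averaging it over $B_R(x)$ for $x\in B_R$, we find
\[
Q(R)\le\frac{|B_{2R}\setminus Y|}{|B_R|}\,Q(2R)\le\frac18Q(2R)
\]
for all large $R$. Hence $Q(R)\le8^{-j}Q(2^jR)$, which tends to $0$ as $j\to\infty$.
\end{proof}

\begin{lemma}\label{uniq}
We have $h_1=h_2$.
\end{lemma}

\begin{proof}
The function $\rho^2$ is smooth and subharmonic. At points of $Y$ where $\rho>0$, Lemmas \ref{dist}, \ref{KN}(a), and \ref{two} give
\[
\Delta\rho^2\ge2\rho\Delta\rho\ge2c_0\,\rho\min\{\rho,1\}\ge c_0\rho^2 .
\]
The inequality $\Delta\rho^2\ge c_0\rho^2$ also holds where $\rho=0$. With the cut-off function $\chi_R$ used above,
\[
c_0\int_{Y\cap B_R}\rho^2\le\int\rho^2\Delta\chi_R\le CR^{n-2}.
\]
Also $\int_{B_R\setminus Y}\rho^2\le4|B_R\setminus Y|=o(R^n)$. So, for each $x$, the mean of $\rho^2$ over $B_R(x)$ tends to zero as $R\to\infty$. The submean inequality gives $\rho(x)=0$.
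\end{proof}

Theorem \ref{exist}, Lemma \ref{uniq}, and (\ref{V}) prove Theorem \ref{main}(i).

\section{Behavior of the solution at infinity}

We have imposed only the weak condition (\ref{BC}). We now show that the solution has the pointwise behavior expected of it.

\begin{proof}[Proof of Theorem \ref{UN}(i) and (ii)]
Part (i) follows from Theorem \ref{main}(i) and (ii). For $\ell=0$, the admissible moduli matrices are the constant matrices of rank $N$, and (\ref{V}) identifies those with the same row space.

For (ii), we first improve the barrier. By (\ref{CB}), for any point $x_0$ the function $\psi_f(x_0+x)$ differs by a constant from
\[
c\ln\sum_I|Q_I(z)|^2\exp(2m_I\cdot y),
\]
where the $Q_I$ are polynomials of degree at most $\max\deg P_I$, normalized by $\max_{|z|\le1}\sum_I|Q_I|^2=1$. This function is at most $C(1+|x|)$, with $C$ independent of $x_0$, and it vanishes at a point of $\overline{B_1}$. Its spherical means about that point thus lie between $0$ and $C(1+R)$. By (\ref{mass}),
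\[
\nu(B_R(x_0))\le CR^{n-1},\qquad R\ge1,
\]
uniformly in $x_0$. So (\ref{U}) satisfies (\ref{upper}) with a large constant radius $r=L$. The solution which Lemma \ref{trap} provides for this $U$ satisfies (\ref{BC}), by Lemmas \ref{smear} and \ref{equiv}. By uniqueness it is our solution. Thus $W\le U$.

Now assume the hypotheses of (ii), with $R\ge R_0=2L$. Let $F_I$ be the square matrix formed by the columns of $F$ in $I$, and put $g_1=\sqrt c\,F_I^{-1}$ on $B_R(x_0)$. The connection defined by $g_1$ is trivial, and its $\Sigma_a$ are constant diagonal matrices, so $\Lambda_1=0$. After reordering columns, $g_1F=\sqrt c\,(1,Z)$. By Cramer's rule the entries of $Z$ have modulus at most $\vep$. Hence $|\mu(g_1F)|\le C\vep^2$.

Let $h_1=g_1^*g_1$ and $\rho=\dist(h_1,h)$. Apply Lemma \ref{dist}, keeping only the columns in $I$ under the integral sign. Lemma \ref{KN}(a) gives
\[
\Delta\rho\ge c_0\min\{\rho,1\}-C\vep^2\qquad\mbox{where }\rho>0 .
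\]
On $B_R(x_0)$ the function $\psi(F\Pi_I)=c\ln w_I^2+Nc(1-\ln c)$ is harmonic, and $\psi_f\le\psi(F\Pi_I)+C$. So on $B_{R/2}(x_0)$ we have
\[
\Psi(F\Pi_I,h)\le W\le U\le\psi(F\Pi_I)+C .
\]
Since $h_1$ minimizes $\Psi(F\Pi_I,\cdot)$, (\ref{coer}) gives $\rho\le C_1$ there, for some $C_1\ge1$. Therefore $\Delta\rho\ge\beta^2\rho-C\vep^2$ where $\rho>0$, with $\beta^2=c_0/C_1$. By the maximum principle on $B_{R/2}(x_0)$,
\[
\rho(x)\le\frac{C\vep^2}{\beta^2}+2C_1\exp\Big(-\frac{\beta R}{2\sqrt n}\Big)\sum_{i=1}^n\cosh\big(\beta(x-x_0)_i\big).
\]
Up to gauge, $\phi=\sqrt c\exp(\xi/2)(1,Z)$ with $|\xi|=\rho$. Setting $x=x_0$ proves (ii).
\end{proof}

Consider walls with distinct masses $m_A$. Among the sets $I$ with $P_I\ne0$, exactly one, $I_+$, maximizes $m_I$. It consists of the pivot columns of $H_0$ when the masses are in decreasing order. Likewise exactly one, $I_-$, minimizes $m_I$. Taking $R=|y|/2$ in (ii), we see that
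\[
\phi^*\phi\to c\,\Pi_{I_\pm}\quad\mbox{exponentially as }y\to\pm\infty .
\]
These are the boundary conditions in the conjecture as formulated in \cite[Section 3]{SY}. Conversely, they imply (\ref{BC}). The conjecture for (\ref{wall}) is therefore proved.

The behavior along the walls and strings of a composite soliton follows from a continuity property, which holds for general $G$ and $V$.

\begin{lemma}\label{cont}
Let admissible maps $f_k$ converge locally uniformly to $f$, where $\psi_f\not\equiv-\infty$. The masses may also depend on $k$, provided that they converge. Suppose that the characteristics satisfy $\sup_kT_k(R)=o(R^2)$. Then $f$ is admissible, and the solutions $h_k$ converge in $C^\infty_{\rm loc}$ to the solution for $f$.
\end{lemma}

\begin{proof}
We have $\psi_{f_k}\le|F_k|^2$. At a point where $F$ is stable, $\psi_{f_k}$ converges to a finite limit by Lemma \ref{KN}(b). The submean inequality then bounds $\psi_{f_k}$ in $L^1_{\rm loc}$, and so bounds $T_k(1)$ from below.

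By (\ref{mass}) and (\ref{small}), a single $L$ in (\ref{radius}), with $\lambda=3$, serves for all $k$. The corresponding barriers $U_k$ are locally uniformly bounded above, and $W_k\le U_k$ by uniqueness. As in (\ref{L1}), $\dist(1,h_k)$ is bounded in $L^1_{\rm loc}$. By Lemma \ref{comp}, every subsequence has a further subsequence converging to a solution for $f$. The limit has $\overline W(R)\le\sup_kT_k(3R)+2$ for $R\ge L$, so it satisfies (\ref{BC}). Theorem \ref{main}(i) now gives both conclusions.
\end{proof}

By Lemma \ref{KN}(d), the hypothesis on $T_k$ holds for convergent sequences of polynomials of bounded degree. We give three applications.

\emph{Webs.} Let $\ell=0$ in the $U(N)$ model, and let $\theta\in\R^q$. The translate of the solution by $s\theta$ has moduli matrix $H_0\exp(sM\cdot\theta)$, with minors $P_I\exp(s\,m_I\cdot\theta)$. As $s\to\infty$, this point of the Grassmannian converges to the point which retains only those $P_I$ for which $m_I$ lies on the face of $\mathcal P$ with outer normal $\theta$. By Lemma \ref{cont}, the translates converge smoothly, up to gauge, to the solution for that point.

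\emph{The confined monopole.} Let $N=N_F=2$, $\ell=q=1$, and $m_1>m_2$. For $b>0$ put
\[
H_b=\begin{pmatrix}z&0\\b&1\end{pmatrix},\qquad\mbox{so that}\qquad
\begin{pmatrix}0&1/b\\-b&z\end{pmatrix}H_b=\begin{pmatrix}1&1/b\\0&z\end{pmatrix}.
\]
Translating the solution for $H_1$ by $s$ in $y$ gives, up to (\ref{V}), the solution for $H_b$ with $b=\exp((m_1-m_2)s)$. As $s\to-\infty$ and $s\to\infty$, the translates thus converge, up to gauge, to the solutions for ${\rm diag}(z,1)$ and ${\rm diag}(1,z)$. By uniqueness these two solutions are invariant under translations in $y$, up to gauge. They are the straight strings in the first and the second flavor. We obtain an exact solution joining the two strings, at every value of the couplings. This is the confined monopole of Tong \cite{Tong}.

\emph{Strong coupling.} Let $f$ be admissible, and let $h^t$ be the solution with $\mu$ replaced by $t^2\mu$, where $t\ge1$. This amounts to rescaling $\la\cdot,\cdot\ra$ and $\tau$, and leaves $\Psi$ unchanged. The map $h^t(x_0+x/t)$ solves (\ref{ME}) for $F(x_0+x/t)$. The characteristic of these data is at most that of $F(x_0+x)$, which is $o(R^2)$ by Theorem \ref{main}(i) and the translation invariance of (\ref{BC}). If $F(x_0)$ is stable, Lemma \ref{cont} gives $h^t(x_0)\to h_{F(x_0)}$ as $t\to\infty$. The explicit infinite-coupling solutions of \cite{INOS1,INOS2} are thus limits of solutions at finite coupling.

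\section{Calculation of energy}

By (\ref{DW}) and (\ref{Jensen}), the middle term of (\ref{FMT}) equals $\overline W(R)$. By uniqueness, the solution in Theorem \ref{exist} does not depend on $\lambda$. This proves Theorem \ref{main}(iii).

To prove Theorem \ref{UN}(iii), put $E(R)=\int_{B_R}\E$, which is nondecreasing, and compute $T$ from (\ref{CB}).

For walls, $T(R)=cR\,{\rm length}(\mathcal P)+O(1)$ and $\overline W'(R)=E(R)$. Dividing (\ref{FMT}) by $R$, and letting $R\to\infty$ and then $\lambda\to1$, we get
\[
\int_\R\E\,dy=c\,{\rm length}(\mathcal P).
\]

For vortices, $T(R)=2ck\ln R+O(1)$ with $k=\max_I\deg P_I$, and $\overline W'(R)=E(R)/\pi R$. Dividing (\ref{FMT}) by $\ln R$ gives the familiar value $\int_\C\E=2\pi ck$.

For webs, let $P$ be the perimeter of $\mathcal P$. By Cauchy's formula, $P$ is the integral of the support function of $\mathcal P$ over the unit circle. So $T(R)=cPR/\pi+O(1)$, and (\ref{FMT}) gives $\overline W(R)=cPR/\pi+o(R)$. For $\lambda>1$ it follows that
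\[
E(R)\ln\lambda\le\int_R^{\lambda R}\frac{E(s)}s\,ds=cP(\lambda-1)R+o(R)\le E(\lambda R)\ln\lambda .
\]
Letting $R\to\infty$ and then $\lambda\to1$, we obtain $E(R)/R\to cP$. This is the sum of the tensions of the external walls of the web.

\medskip

This completes the proofs of Theorems \ref{main} and \ref{UN}. Existence was obtained in Section 4 by trapping the Kempf--Ness function between two barriers, and uniqueness in Section 5. Sections 6 and 7 recovered the limits at infinity and the energy from the moduli matrix. We have not computed the junction, monopole, and instanton charges, and we have not treated theories whose vacuum manifold is noncompact or retains a continuous gauge symmetry.

\end{document}
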